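# Pointwise min–max formulas for every generalized lasso, and trend filtering as a min–max of local averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee and Ghoshal showed that each fitted value of total variation denoising on a graph is a min–max of corrected local averages. We prove an explicit saddle-point formula for the penalty $\|D\theta\|_1$ with an arbitrary matrix $D$, and extend it to convex losses. Both of their formulas follow. For trend filtering of every order, we show that all weights in the formula are uniformly bounded combinations of interval averages. This yields a pointwise oracle inequality for trend filtering with no logarithmic factors.

## 1. Results

Let $D\in\mathbb R^{m\times n}$, $y\in\mathbb R^n$ and $\lambda\ge0$. The generalized lasso [13] is
$$\hat\theta=\hat\theta(y)=\arg\min_\theta\ \tfrac12\|y-\theta\|^2+\lambda\|D\theta\|_1 .$$
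We write $\delta_i$ for the $i$th unit vector, $1_I$ for the indicator of $I$, and $\bar y_I$ for the mean of $y$ on $I$.

### Previous work

Let $D$ be the incidence matrix of a graph, so that $\hat\theta$ is total variation denoising (TVD). Chatterjee and Ghoshal [3] proved
$$\hat\theta_i=\min_{J\ni i}\ \max_{i\in I\subseteq J}\Big\{\bar y_I-\frac{\lambda C_{I,J}}{|I|}\Big\},\qquad C_{I,J}=|E(I,J\setminus I)|-|E(I,J^c)|, \tag{1}$$
where $I,J$ are connected vertex sets and $E(A,B)$ is the set of edges between $A$ and $B$. For convex losses $\ell_u$ and a coercive objective, they proved that the largest fitted value at $i$ is
$$\min_{J\ni i}\ \max_{i\in I\subseteq J}\ \sup\{t:(\Phi_{I,J})'_-(t)\le0\},\qquad \Phi_{I,J}(t)=\sum_{u\in I}\ell_u(t)+\lambda C_{I,J}t. \tag{2}$$
Max–min versions follow by reflection. These results contain the formulas for the chain [2, 6] and Brunk's isotonic formula [1].

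All of these concern first differences. For trend filtering [12], which penalizes higher differences, Chatterjee [2] remarks that local analyses "seem difficult, due to the lack of a pointwise representation", and he studies a different estimator instead. Pointwise error bounds are known for TVD on the chain [2, 15] and on the planar grid [14].

Every continuous piecewise affine function is some min–max of its affine pieces [9]. That theorem selects the pieces by comparing them on the regions of linearity, so it gives no closed form for $\hat\theta_i$.

### New results

Fix $i$. For sign vectors $\sigma,\tau\in\{-1,0,1\}^m$, define the cone
$$\mathcal C_{\sigma\tau}=\{w:\ (\tau_e-\sigma_e)(Dw)_e\ge0\text{ for all }e,\quad (Dw)_e=0\text{ whenever }\sigma_e=\tau_e=0\}.$$
Let $w_{\sigma\tau}$ be the Euclidean projection of $\delta_i$ onto $\mathcal C_{\sigma\tau}$. It depends on neither $y$ nor $\lambda$. Put
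$$R_\sigma(b)=\sum_{e:\,\sigma_e=0}|b_e|+\sum_e\sigma_eb_e,\qquad K(\sigma,\tau)=\langle w_{\sigma\tau},y\rangle-\lambda R_\sigma(Dw_{\sigma\tau}).$$
For a set $Z$ of rows, let $P_Z$ be the orthogonal projection onto $\{w:Dw=0\text{ on }Z\}$.

**Theorem 1.** For every $D$, $y$, $\lambda\ge0$ and $i$,
$$\hat\theta_i=\min_\sigma\max_\tau K(\sigma,\tau)=\max_\tau\min_\sigma K(\sigma,\tau). \tag{3}$$
A saddle point is $\sigma=\tau=\operatorname{sign}(D\hat\theta)$. Each $w_{\sigma\tau}$ equals $P_Z\delta_i$ for some $Z$, so each entry of $K$ is a corrected least-squares fit evaluated at $i$.

This covers trend filtering of any order on chains, grids and graphs. Section 2 deduces (1) and a Brunk-type formula for every polyhedral cone. It also shows that plain averages suffice only for weighted graph TVD.

**Theorem 2**, stated in Section 3, extends (3) to arbitrary design matrices, convex losses and nonunique solutions. It implies (2).

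Now let $D$ be the $k$th difference matrix on $[n]=\{1,\dots,n\}$, so that $\hat\theta$ is trend filtering of degree $k-1$. Below, $C_k$ depends only on $k$.

**Theorem 3.** For all $n$, $Z$ and $i$ there are numbers $\gamma_I$, indexed by the intervals $I\subseteq[n]$ containing $i$, such that
$$P_Z\delta_i=\sum_I\gamma_I\frac{1_I}{|I|},\qquad \sum_I\gamma_I=1,\qquad\sum_I|\gamma_I|\le C_k .$$
Hence trend filtering satisfies
$$\hat\theta_i=\min_\sigma\max_\tau\Big\{\sum_{I\ni i}\gamma_I^{\sigma\tau}\,\bar y_I-\lambda R_\sigma(Dw_{\sigma\tau})\Big\},$$
and, for all $\lambda$, $y$ and $y'$,
$$|\hat\theta_i(y)-\hat\theta_i(y')|\le C_k\max_{I\ni i}|\bar y_I-\bar y'_I|. \tag{4}$$
Inequality (4) also holds for least squares under the constraint $D\theta\ge0$, which is convex regression when $k=2$.

The first assertion is a discrete counterpart of Shadrin's solution of de Boor's conjecture [11] and of the kernel bound of Passenbrunner and Shadrin [10]. Those results concern ordinary splines in $L^2$, and our proof does not use them. Sup-norm Lipschitz bounds for convex regression splines on a prescribed coarse grid appear in [7].

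Finally, let $y=\theta^*+\varepsilon$, where the $\varepsilon_u$ are independent and $\mathbb Ee^{x\varepsilon_u}\le e^{x^2/2}$ for all $x$. Other noise levels follow by scaling. Put
$$B(i,r)=\{u\in[n]:|u-i|\le r\},\qquad \omega_i(r)=\min_{\deg p<k}\ \max_{u\in B(i,r)}|\theta^*_u-p(u)|.$$

**Theorem 4.** For every $\theta^*$, $i\in[n]$, $\lambda>0$ and $t\ge1$, with probability at least $1-2e^{-t^2/2}$,
$$|\hat\theta_i-\theta_i^*|\le C_k\Big\{\min_{r\in[n]}\Big(\omega_i(r)+\frac{\lambda}{r^k}\Big)+\Big(\frac{t^{2k}}{\lambda}\Big)^{1/(2k-1)}\Big\}.$$

For example, suppose $\omega_i(r)\le L(r/n)^\alpha$ with $0<\alpha\le k$, and take $\lambda=n^{\alpha(2k-1)/(2\alpha+1)}$. Choosing $r\asymp n^{2\alpha/(2\alpha+1)}$ and integrating the tail gives
$$\mathbb E(\hat\theta_i-\theta_i^*)^2=O(n^{-2\alpha/(2\alpha+1)}).$$
This is the pointwise minimax rate, and it holds at boundary points too.

To our knowledge, Theorems 1 and 2 are the first explicit formulas of this kind beyond first differences, and Theorems 3 and 4 are new for $k\ge2$. Like (1), the formulas have exponentially many terms and are not intended as algorithms.

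## 2. The saddle-point formula

**Proof of Theorem 1.** As in [9], the idea is to find, for two regions of linearity, one affine function lying above $\hat\theta_i$ on the first and below it on the second. The projection $w_{\sigma\tau}$ supplies it explicitly.

Let $s=\operatorname{sign}(D\hat\theta)$. The optimality conditions give
$$\hat\theta=y-\lambda D^\top z,\qquad |z_e|\le1,\qquad z_e=s_e\text{ if }s_e\ne0 .$$
With $w=w_{\sigma\tau}$ and $b=Dw$, it follows that
$$K(\sigma,\tau)-\hat\theta_i=\langle w-\delta_i,\hat\theta\rangle+\lambda\big(\langle b,z\rangle-R_\sigma(b)\big). \tag{5}$$
Since $w$ is a projection onto a cone, $\langle w-\delta_i,v\rangle\ge0$ for all $v\in\mathcal C_{\sigma\tau}$.

Suppose $\sigma=s$. Then $-\hat\theta\in\mathcal C_{s\tau}$, and $\langle b,z\rangle\le R_s(b)$. Both terms in (5) are nonpositive.

Suppose $\tau=s$. Then $\hat\theta\in\mathcal C_{\sigma s}$, so the first term is nonnegative. We check the second term row by row.

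- If $\sigma_e=0$, then either $s_e=0=b_e$, or $z_e=s_e\neq0$ and $s_eb_e\ge0$. In both cases $b_ez_e=|b_e|$.
- If $\sigma_e=s_e\ne0$, then $b_ez_e=\sigma_eb_e$.
- If $\sigma_e\notin\{0,s_e\}$, the cone forces $\sigma_eb_e=-|b_e|\le b_ez_e$.

Thus $K(s,\tau)\le\hat\theta_i\le K(\sigma,s)$ for all $\sigma,\tau$, which proves (3).

Finally, let $Z=\{e:b_e=0\}$. If $Dv=0$ on $Z$, then $w\pm\epsilon v\in\mathcal C_{\sigma\tau}$ for small $\epsilon$. Hence $w-\delta_i\perp v$, and so $w=P_Z\delta_i$. ∎

**Deduction of (1).** Let $D$ be an incidence matrix. For a connected set $J\ni i$, put $\sigma^J=D1_{J^c}$. We claim that the weights in row $\sigma^J$ of $K$ are exactly the vectors $1_I/|I|$ with $I$ connected and $i\in I\subseteq J$.

Any weight $w=P_Z\delta_i$ equals $1_I/|I|$, where $I$ is the component of $i$ in the graph with edge set $Z$. On an edge from $u\in J$ to $v\notin J$, the cone imposes either nothing or $w_v\le w_u$. So $w1_J$ also lies in the cone, and it is no farther from $\delta_i$. Hence $I\subseteq J$.

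Conversely, given $I$, take $\tau=\sigma^J$ on the edges leaving $J$ and $\tau=D1_I$ elsewhere. The cone contains $1_I$, and all its members are constant on $I$. So $w=1_I/|I|$.

Since $R_{\sigma^J}(D1_I)=C_{I,J}$, row $\sigma^J$ is precisely the inner list in (1). Its maximum is at least $\hat\theta_i$ by (3). Now take $J$ to be the component of $i$ in $\{\hat\theta\le\hat\theta_i\}$, as in [3]. Then $z=\sigma^J$ on the edges leaving $J$, and both terms in (5) are nonpositive. This proves (1).

**Corollary 5.** The projection $\tilde\theta$ of $y$ onto any polyhedral cone $\{D\theta\ge0\}$ satisfies
$$\tilde\theta_i=\min_{\sigma\in\{0,1\}^m}\max_{\tau\in\{0,1\}^m}\langle w_{\sigma\tau},y\rangle=\max_{\tau\in\{0,1\}^m}\min_{\sigma\in\{0,1\}^m}\langle w_{\sigma\tau},y\rangle .$$

*Proof.* We use the data shift of [3]. Write $\tilde\theta=y+D^\top\mu$ with $\mu\ge0$ and $\mu_e(D\tilde\theta)_e=0$. For $\lambda>\|\mu\|_\infty$, the vector $z=\mathbf 1-\mu/\lambda$ certifies that $\tilde\theta=\hat\theta(y+\lambda D^\top\mathbf 1)$. The saddle point has entries in $\{0,1\}$, so we may restrict (3) to such $\sigma,\tau$. For these, $R_\sigma(Dw_{\sigma\tau})=\langle\mathbf 1,Dw_{\sigma\tau}\rangle$, which cancels the shift. ∎

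**Proposition 6.** Let $\lambda>0$. If every $\hat\theta_i$ is a finite min–max of functions $\bar y_I+\text{const}$, then every nonzero row of $D$ is a multiple of some $\delta_u-\delta_v$.

*Proof.* Let $d\ne0$ be a row. Choose a point of $d^\perp$ at which only the rows parallel to $d$ vanish. Near this point in $d^\perp$, the subdifferential of the penalty is a fixed nondegenerate segment parallel to $d$. So $\hat\theta$ has Jacobian $\mathrm{Id}-dd^\top/\|d\|^2$ on an open set of data. By hypothesis, each row of this matrix is nonnegative with sum one. Hence $d_ud_v\le0$ for $u\ne v$, and $\sum_ud_u=0$. ∎

## 3. General losses

Let $X$ be any matrix with $n$ columns, possibly zero. Let $\phi_e:\mathbb R\to\mathbb R$ be convex, and consider
$$F(\theta)=\tfrac12\|y-X\theta\|^2+\sum_{e=1}^m\phi_e\big((D\theta)_e-c_e\big).$$
Separable losses are included by adding the rows $\delta_u$ to $D$.

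For each $e$, partition $\mathbb R$ into *cells*, each a point or an open interval on which $\phi_e$ is affine. Order the cells from left to right. A *pattern* $\sigma$ is a choice of one cell $\sigma_e$ for each $e$. For $\xi\in\prod_e\sigma_e$, put
$$G_{\sigma,b}(\epsilon)=\sum_e\big[\phi_e(\xi_e+\epsilon b_e)-\phi_e(\xi_e)\big].$$
Near $\epsilon=0$, this function does not depend on $\xi$.

Let $\mathcal C_{\sigma\tau}$ be the cone of vectors $w$ for which $b=Dw$ satisfies the second column of the following table. The third column defines a vector $\mu$.

| Case | $b_e$ | $\mu_e$ | multiplier $a_e$ |
|---|---|---|---|
| $\tau_e>\sigma_e$ | $\ge0$ | $\sup\sigma_e$ | $\le0$ |
| $\tau_e<\sigma_e$ | $\le0$ | $\inf\sigma_e$ | $\ge0$ |
| $\tau_e=\sigma_e$, a point | $=0$ | that point | free |
| $\tau_e=\sigma_e$, an interval | free | $0$ | $=0$ |

Define $K(\sigma,\tau)$ as follows.

**(a)** Suppose some $w\in\mathcal C_{\sigma\tau}$ has $Xw=0$ and $w_i>0$, and choose one. Set $K=+\infty$ if $G_{\sigma,Dw}(\epsilon)\le0$ for all small $\epsilon>0$. Otherwise set $K=-\infty$.

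**(b)** If there is no such $w$, Farkas' lemma puts $\delta_i$ in the sum of $\operatorname{range}X^\top$ and the polar cone of $\mathcal C_{\sigma\tau}$. So $\frac12\|Xw\|^2-w_i$ is bounded below on $\mathcal C_{\sigma\tau}$. A quadratic function bounded below on a polyhedron attains its minimum [5]. Choose a minimizer $w$ and Kuhn–Tucker multipliers $a$. They satisfy the last column of the table and $\delta_i=X^\top Xw+D^\top a$. Set
$$K=\langle Xw,y\rangle+\langle a,c+\mu\rangle-G'_{\sigma,Dw}(0+).$$

None of these choices involves $(y,c)$. Each entry is therefore a fixed affine function of $(y,c)$ or a fixed infinity.

**Theorem 2.** Suppose that among the minimizers of $F$ there is one, $\bar\theta$, with largest $i$th coordinate; this holds if $F$ is coercive. Let $s$ be the pattern containing $D\bar\theta-c$. Then, for any choices made above, $K(s,\tau)\le\bar\theta_i\le K(\sigma,s)$ for all patterns $\sigma,\tau$. In particular,
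$$\bar\theta_i=\min_\sigma\sup_\tau K(\sigma,\tau)=\max_\tau\inf_\sigma K(\sigma,\tau).$$

The smallest fitted value follows by reflection. Finitely many patterns suffice when the $\phi_e$ have finitely many affine pieces, as for quantile trend filtering or the lasso with any design. For other $\phi_e$ the set of patterns is infinite.

*Proof.* Put $x=D\bar\theta-c$. Optimality gives $X^\top(y-X\bar\theta)=D^\top z$ with $z_e\in\partial\phi_e(x_e)$. Let $b=Dw$.

If $\sigma=s$, the subgradient inequality gives $G'_{s,b}(0+)\ge\langle b,z\rangle$.

If $\tau=s$, then
$$G_{\sigma,b}(\epsilon)\le\epsilon\langle b,z\rangle\quad\text{for small }\epsilon>0. \tag{6}$$
Indeed, if $s_e>\sigma_e$, then $b_e\ge0$ and all secant slopes of $\phi_e$ on $[\xi_e,x_e]$ are at most $z_e$. The case $s_e<\sigma_e$ is symmetric. If $s_e=\sigma_e$, the $e$th terms on the two sides agree.

In case (a), $\langle b,z\rangle=\langle Xw,y-X\bar\theta\rangle=0$. So (6) gives $K(\sigma,s)=+\infty$. For $\sigma=s$, maximality of $\bar\theta_i$ gives $G_{s,b}(\epsilon)=F(\bar\theta+\epsilon w)-F(\bar\theta)>0$. So $K(s,\tau)=-\infty$.

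In case (b), pairing $\delta_i=X^\top Xw+D^\top a$ with $\bar\theta$ gives
$$K-\bar\theta_i=\langle a,\mu-x\rangle+\big(\langle b,z\rangle-G'_{\sigma,b}(0+)\big).$$
By the table, each $a_e(\mu_e-x_e)$ is nonnegative if $x_e\in\tau_e$ and nonpositive if $x_e\in\sigma_e$. So both terms are nonnegative when $\tau=s$ and nonpositive when $\sigma=s$. ∎

**Deduction of (2).** Take $X=0$ and $c=0$, with point cells for the vertex rows and sign cells for the edge rows. We apply case (a) with $w=1_I$, using level sets as in [3].

Given $J$ and $t<\bar\theta_i$, let $I$ be the component of $i$ in $J\cap\{\bar\theta>t\}$. Let $\sigma$ equal $\{t\}$ on $I$, $s$ on the other vertices, and $\sigma^J$ on the edges. Then $1_I\in\mathcal C_{\sigma s}$, and $K(\sigma,s)=+\infty$ says that $\Phi_{I,J}(t+\epsilon)\le\Phi_{I,J}(t)$. Letting $t\uparrow\bar\theta_i$ shows that (2) is at least $\bar\theta_i$.

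Next let $J$ be the component of $i$ in $\{\bar\theta\le\bar\theta_i\}$, and let $i\in I\subseteq J$. If $\tau$ is the pattern of $D(\bar\theta+1_I)$, then $1_I\in\mathcal C_{s\tau}$. From $K(s,\tau)=-\infty$ and convexity of the $\ell_u$ we get, for small $\epsilon>0$,
$$0<G_{s,D1_I}(\epsilon)\le\Phi_{I,J}(\bar\theta_i+\epsilon)-\Phi_{I,J}(\bar\theta_i).$$
So (2) is at most $\bar\theta_i$.

## 4. Proof of Theorem 3

From now on, $C<\infty$ and $q\in(0,1)$ depend only on $k$ and may change from line to line. Intervals are intervals of integers.

Put $\nabla f(u)=f(u)-f(u-1)$. Then $(Df)_e=\nabla^kf(e+k)$, and $D^\top a=(-1)^k\nabla^ka$ when $a$ is extended by zero.

We work on $\mathbb Z$. Let $Z\subset\mathbb Z$ be finite, and call the points of $\mathbb Z\setminus Z$ *knots*. Let $P$ be the orthogonal projection of $\ell^2(\mathbb Z)$ onto $\{f:Df=0\text{ on }Z\}$, and put $w_i=P\delta_i$. Then
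$$\ker P=\{\nabla^kG:\ G\text{ vanishes at all knots}\}. \tag{7}$$
In particular, $w_i-\delta_i=\nabla^kH_i$, where $H_i$ vanishes at all knots and so has finite support. If $Z\subseteq[n-k]$ and $i\in[n]$, then $w_i$ is $P_Z\delta_i$ extended by zero.

Let $\nu(u,v)$ be the number of knots strictly between $u$ and $v$. We will prove the discrete form of the estimate in [10]:
$$|w_i(u)|\le\frac{Cq^{\nu(i,u)}}{1+|u-i|}. \tag{8}$$
The key is Step 2, a weighted energy estimate in the spirit of those for polyharmonic equations [8]. The iteration in Step 3 is of the type used by Demko [4].

### Three elementary facts

Call $H$ *$A$-controlled* on an interval $B$ if
$$\max_B|\nabla^{k-j}H|\le A|B|^{j-1}\qquad(1\le j\le k).$$
It is then $CA$-controlled on any subinterval of comparable length.

**(F1)** *If $H$ has $k$ zeros in $B$, it is $A$-controlled on $B$ with $A=\sum_B|\nabla^kH|$.*

If $(-1)^lf(u_l)\ge0$ at points $u_1<\dots<u_p$, there are $v_l\in(u_l,u_{l+1}]$ with $(-1)^{l+1}\nabla f(v_l)\ge0$. Apply this repeatedly to $H$ and to $-H$. For each $l<k$, it follows that $\nabla^lH$ takes a nonnegative and a nonpositive value on $B$. Hence $\max_B|\nabla^lH|\le\sum_B|\nabla^{l+1}H|$. Now iterate this inequality.

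**(F2) Cutoffs.** Leibniz' rule reads $\nabla^k(\psi H)=\psi\nabla^kH+[\psi,H]$, where
$$[\psi,H](u)=\sum_{j=1}^k\binom kj\nabla^j\psi(u)\,\nabla^{k-j}H(u-j).$$
Let $B=[\alpha,\beta]$ with $|B|\ge2k$. Rescaling a smooth step function gives $\chi_B:\mathbb Z\to[0,1]$ with
$$\chi_B(u)=0\ \ (u<\alpha+k),\qquad\chi_B(u)=1\ \ (u>\beta-k),\qquad|\nabla^j\chi_B|\le C|B|^{-j}\ \ (j\le k).$$
If $H$ is $A$-controlled on $B$, then $[\chi_B,H]$ is supported in $B$ and bounded by $CA/|B|$.

**(F3) Polynomials.** For consecutive knots $t<t'$, each $w_i$ agrees on $(t,t']$ with a polynomial of degree less than $k$. Any polynomial $p$ of degree less than $k$ satisfies
$$h^2\max_{1\le u\le h}p(u)^2\le C\sum_{u=1}^hu\,p(u)^2 . \tag{9}$$
This is trivial for bounded $h$. For large $h$, write $p(u)=\tilde p(u/h)$. The quadratic forms $h^{-2}\sum_u u\,\tilde p(u/h)^2$ converge to the positive definite form $\int_0^1x\,\tilde p(x)^2dx$ on a space of dimension $k$, which gives (9).

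Also, a polynomial of degree at most $k$ has at most $k$ monotone runs. Its variation on an interval is therefore at most $2k$ times its maximum modulus there.

### Step 1: few knots

*If $r\ge1$ and $[i-r,i+r]$ contains at most $k$ knots, then $\|w_i\|_2^2\le C/r$.*

Take $i=0$. Since $\|w_0\|_2\le1$, we may assume $r\ge2k$. Choose $G$ with $\nabla^kG=-\delta_0$. Subtracting a polynomial of degree less than $k$, arrange that $G$ vanishes at $k$ points of $[-r,r]$, including all the knots there. By (F1), $G$ is $1$-controlled on $[-r,r]$.

Let $\chi=\chi_{[-r,-1]}-\chi_{[1,r]}$. Then $\chi(0)=1$, and $\chi G$ vanishes at all knots. By (7), the function
$$g=\delta_0+\nabla^k(\chi G)=[\chi,G]$$
satisfies $Pg=w_0$. By (F2), $\|w_0\|_2^2\le\|g\|_2^2\le C/r$.

### Step 2: weighted energy

Write $w=w_0$ and $H=H_0$.

*Let $B=[\alpha,\beta]$ with $\alpha\ge1$ and $|B|\ge2k$. If $H$ is $A$-controlled on $B$ and $\sum_B|w|\le A$, then*
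$$\sum_{u>\beta}u\,w(u)^2\le\frac{CA^2\beta}{|B|}. \tag{10}$$

Put $\psi(u)=(u+k/2)\chi_B(u)\ge0$. Since $\psi H$ vanishes at all knots, (7) gives
$$\sum_uw(u)\,\nabla^k(\psi H)(u)=0 .$$
The terms with $u<\alpha+k$ vanish.

For $\alpha+k\le u\le\beta$, the term is $\psi w^2+w[\psi,H]$. Here $|\nabla^j\psi|\le C\beta|B|^{-j}$, because $|B|\le\beta$. So $|[\psi,H]|\le CA\beta/|B|$, and these terms sum to at least $-CA^2\beta/|B|$.

For $u>\beta$, put $U=\nabla^{k-1}H$, so that $U(u)=U(u-1)+w(u)$. The term is
$$(u+\tfrac k2)w(u)^2+k\,w(u)U(u-1)=u\,w(u)^2+\tfrac k2\big(U(u)^2-U(u-1)^2\big).$$
These terms sum to $\sum_{u>\beta}uw(u)^2-\frac k2U(\beta)^2$. Since $|U(\beta)|\le A$, (10) follows.

### Step 3: geometric decay

Let $r$ be the least integer $\ge2k$ such that $[-r,r]$ contains at least $k$ knots. Then $\|w\|_2^2\le C/r$: this is trivial if $r=2k$, and otherwise Step 1 applies with $r-1$. Hence
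$$\sum_{|u|\le r}|w(u)|\le C,\qquad\sum_{u=1}^ru\,w(u)^2\le C .$$
By (F1), $H$ is $C$-controlled on $[-r,r]$, and therefore on $[1,r]$. Now (10) with $B=[1,r]$ gives $\sum_{u\ge1}uw(u)^2\le C$.

Cut $[1,\infty)$ into consecutive intervals $B_0,B_1,\dots$, each with exactly $2k$ knots. Put
$$M_l=\sum_{B_l}|w|,\qquad E_l=\sum_{j\ge l}\ \sum_{u\in B_j}u\,w(u)^2 .$$
We have just shown $E_0\le C$.

Write $B_l=[\alpha,\beta]$. It consists of at most $2k+1$ polynomial pieces, so (9) gives $M_l^2\le C(E_l-E_{l+1})$. Cauchy–Schwarz gives $\alpha M_l^2/|B_l|\le E_l-E_{l+1}$. By (F1) we may use (10) with $A=M_l$. Since $\beta\le\alpha+|B_l|$, we obtain
$$E_{l+1}\le C(E_l-E_{l+1}).$$
So $E_l$ decays geometrically, and hence so does $M_l$.

The reflection $u\mapsto-u$ replaces each knot $t$ by $-t-k$, which changes knot counts by at most $k$. So the same decay holds to the left. After translation,
$$\sum_{u:\ \nu(i,u)\ge N}|w_i(u)|\le Cq^N\qquad\text{for all }i\text{ and all }N\ge0. \tag{11}$$

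### Step 4: proof of (8)

We have $w_i(u)=w_u(i)=\langle w_i,w_u\rangle$ and $|w_i(u)|\le1$. So it suffices to bound $w_0(v)$ for $v>2k$.

Let $B\subseteq[1,v-1]$ with $|B|\ge2k$, and put $\chi=\chi_B$. By (7),
$$\langle w_v,\nabla^k(\chi H_0)\rangle=0=\langle w_0,\nabla^k(\chi H_v)\rangle .$$
Expand both sides by (F2), using $\chi(0)=0$ and $\chi(v)=1$. The terms $\sum\chi w_0w_v$ cancel, leaving
$$w_0(v)=\langle w_0,[\chi,H_v]\rangle-\langle w_v,[\chi,H_0]\rangle .$$
If $H_0$ is $A$-controlled and $H_v$ is $A'$-controlled on $B$, then
$$|w_0(v)|\le\frac C{|B|}\Big(A'\sum_B|w_0|+A\sum_B|w_v|\Big). \tag{12}$$

Put $\nu=\nu(0,v)$.

- **Case $\nu\ge2k$.** Cut $[1,v-1]$ into intervals with between $2k$ and $4k$ knots each, and let $B$ be the longest. Then $|B|\ge(v-1)/\nu$. By (F1) we may take $A=\sum_B|w_0|$ and $A'=\sum_B|w_v|$. By (11), $AA'\le Cq^{\nu-4k}$. So (12) gives $|w_0(v)|\le C\nu q^\nu/v$.
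- **Case $\nu<2k$, with at least $k$ knots in $[-v,2v]$.** By (F1) and (11), $H_0$ and $H_v$ are $C$-controlled on $[-v,2v]$, hence on $B=[1,v-1]$. So (12) gives $|w_0(v)|\le C/v$.
- **Case of fewer than $k$ knots in $[-v,2v]$.** Step 1 gives $|w_0(v)|\le\|w_0\|_2\|w_v\|_2\le C/v$.

Increasing $q$ proves (8).

### Step 5: interval averages

Translate so that $i=0$. Then
$$w=\sum_{v\ge0}\big(w(v)-w(v+1)\big)1_{[0,v]}+\sum_{v\le0}\big(w(v)-w(v-1)\big)1_{[v,0]}-w(0)\delta_0 .$$
Only intervals inside the original domain have nonzero coefficients. For $v\ge0$,
$$(v+1)\big(w(v)-w(v+1)\big)=w(v)+\big(vw(v)-(v+1)w(v+1)\big),$$
and there is a symmetric identity for $v\le0$. So $\sum_I|\gamma_I|$ is at most $3\|w\|_1$ plus the total variation of $v\mapsto vw(v)$.

By (11), $\|w\|_1\le C$. Between consecutive knots, $vw(v)$ is a polynomial of degree at most $k$. By (8), its maximum moduli on these pieces have sum at most $C$. By (F3), its total variation, including the jumps between pieces, is at most $C$.

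Finally, $\sum_I\gamma_I=1$ because $P_Z$ fixes constants on $[n]$. The remaining assertions follow from Theorem 1 and Corollary 5, since a min–max changes by at most the largest change in its entries. ∎

## 5. Proof of Theorem 4

**Lemma 7.** Suppose $\theta=g-D^\top z$, where $\|z\|_\infty\le\Lambda$ and $z_e(D\theta)_e\ge0$ for all $e$. Let $r\in[n]$ and $\Gamma=\max_{B(i,r)}|g|$. Then $|\theta_i|\le C(\Gamma+\Lambda r^{-k})$.

*Proof.* **A global bound.** Let $s=\operatorname{sign}(D\theta)$, and let $w=w_{0s}$ be the weight of Theorem 1 for a target point $u$. Then $\theta\in\mathcal C_{0s}$ and $\langle Dw,z\rangle\ge0$. Hence $\theta_u\le\langle w,\theta\rangle\le\langle w,g\rangle$. Applying this to $\pm\theta$ and using Theorem 3,
$$|\theta_u|\le C\max_{I\ni u}|\bar g_I|. \tag{13}$$

**Localization.** Extend $z$ by zero. For $u\in B(i,r)$, put $d(u)=r-|u-i|$ and $\rho=\lfloor d(u)/4\rfloor$. Let $\eta\in(0,\frac1{2k}]$ be chosen below; until then, constants do not depend on $\eta$.

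First suppose $\rho\ge\max(6k,2/\eta)$. Take $\chi:\mathbb Z\to[0,1]$ equal to $1$ within distance $\rho/3$ of $u$ and to $0$ beyond distance $2\rho/3$, with $|\nabla^j\chi|\le C\rho^{-j}$. Put $z'=(1-\chi)z$. Then
$$\theta=(g-D^\top z')-D^\top(\chi z).$$
Every row on which $\chi z\ne0$ involves only points of $B(u,\rho)$. So (13) applies on that interval, with $g-D^\top z'$ in place of $g$.

The sum of $D^\top z'$ over an interval $I\ni u$ telescopes to a difference of two values of $\nabla^{k-1}z'$. It vanishes if $|I|\le\rho/6$. By Leibniz' rule,
$$|\theta_u|\le C\Gamma+C\sum_{j=1}^k\rho^{-j}\max_{|v-u|\le\rho+k}|\nabla^{k-j}z(v)|. \tag{14}$$

For any integer $h\ge1$ and $1\le j\le k$,
$$|\nabla^{k-j}z(v)|\le C\Big(h^j\max_{[v,v+kh]}|\nabla^kz|+h^{j-k}\Lambda\Big). \tag{15}$$
To see this, let $p$ be the polynomial of degree less than $k$ interpolating $z$ at $v,v+h,\dots,v+(k-1)h$. Apply (F1) to $z-p$, and note that $x\mapsto p(v+hx)$ has coefficients bounded by $C\Lambda$.

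We have $|\nabla^kz|=|g-\theta|$ on $[n]$ and $\nabla^kz=0$ elsewhere. Taking $h=\lfloor\eta\rho\rfloor$ in (14) and (15) gives
$$|\theta_u|\le C\Gamma+C\eta\max_{B(u,2\rho)}|\theta|+C\eta^{1-k}\Lambda\rho^{-k}.$$

**Absorption.** Let $W=\max_{v\in B(i,r)}d(v)^k|\theta_v|$. On $B(u,2\rho)$ we have $d\ge d(u)/2$. Fixing $\eta$ small enough in terms of $k$ therefore gives
$$d(u)^k|\theta_u|\le\tfrac12W+C(\Gamma r^k+\Lambda).$$
For the remaining points $u$, we have $d(u)\le C$ and $|\theta_u|\le\Gamma+2^k\Lambda$, so the same inequality holds. Maximizing over $u$ yields
$$r^k|\theta_i|\le W\le C(\Gamma r^k+\Lambda).\qquad∎$$

**Proof of Theorem 4.** Fix $r\in[n]$ and put $J=B(i,r)$, so that $r\le|J|\le3r$. Let $S$ be the largest absolute sum of $\varepsilon$ over an initial segment of $J$. Doob's inequality for exponential submartingales gives
$$\mathbb P\big(S\le t\sqrt{3r}\big)\ge1-2e^{-t^2/2}.$$
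We work on this event.

Let $p$ be the least-squares fit to $\varepsilon$ on $J$ by a polynomial of degree less than $k$. By (9), summation by parts and the variation bound in (F3),
$$|J|\max_Jp^2\le C\sum_Jp^2=C\sum_Jp\,\varepsilon\le CS\max_J|p| .$$
So $\max_J|p|\le CS/|J|\le Ctr^{-1/2}$.

The vector $(\varepsilon-p)1_J$ is orthogonal to $\ker D$, so it equals $D^\top z^0$ for some $z^0$. Up to sign, $z^0$ is its $k$-fold partial sum, and $z^0$ is supported in $J$. The first partial sums are bounded by $CS$. Hence
$$\|z^0\|_\infty\le C_0\,t\,r^{k-1/2}$$
for a constant $C_0\ge1$ depending only on $k$.

Put $r_0=(\lambda/(C_0t))^{2/(2k-1)}$, and suppose $r\le r_0$. Then $\|z^0\|_\infty\le\lambda$ and $tr^{-1/2}\le\lambda r^{-k}$. Write $\hat\theta=y-\lambda D^\top z$ as in Section 2, and let $p^*$ attain $\omega_i(r)$. Then
$$\hat\theta-p^*=g-D^\top(\lambda z-z^0),\qquad g=y-p^*-D^\top z^0 .$$
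On $J$ we have $g=\theta^*-p^*+p$. Also $Dp^*=0$ and $(\lambda z_e-z_e^0)(D\hat\theta)_e\ge0$ for all $e$. Lemma 7 with $\Lambda=2\lambda$ gives
$$|\hat\theta_i-\theta_i^*|\le C\big(\omega_i(r)+\lambda r^{-k}\big). \tag{16}$$

Let $r^*$ attain the minimum in the theorem. If $r_0\ge1$, apply (16) with the deterministic radius $r=\min(r^*,\lfloor r_0\rfloor)$. The claim follows because $\omega_i$ is nondecreasing and
$$\lambda\lfloor r_0\rfloor^{-k}\le C(t^{2k}/\lambda)^{1/(2k-1)}.$$

If $r_0<1$, then $\lambda<C_0t$. With probability at least $1-2e^{-t^2/2}$ we have $|\varepsilon_i|\le t$, and then
$$|\hat\theta_i-\theta_i^*|\le|\varepsilon_i|+2^k\lambda\le Ct\le C(t^{2k}/\lambda)^{1/(2k-1)}.\qquad∎$$
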